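\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\GC}{\mathfrak{C}}
\newcommand{\GP}{\mathfrak{P}}
\newcommand{\GT}{\mathfrak{T}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\Pres}{\mathbf{Pr}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mmod}{\text{-}\mathrm{mod}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ot}{\circledast}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
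\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}
\title{Extending cornered Heegaard Floer theory to the point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that derived $2$-representations of $\mathfrak{gl}(1|1)^+$, with the tensor product of Manion and Rouquier, form the value on the point of a fully extended oriented two-dimensional field theory. Its values on surfaces with boundary are the Fukaya categories of their symmetric powers. Its value on the circle is described by a rigid monoidal category containing both odd generators $E$ and $F$. This extends the gluing theorems of Manion--Rouquier and Shende--Zhou from intervals to circles. We prove moreover that the value on the point is $3$-dualizable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

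\subsection{Gluing along intervals}

Let $\Sigma$ be a compact oriented surface without closed components, with finitely many stops on its boundary. We write $\CF(\Sigma)$ for the sum over $n\ge 0$ of the derived categories of modules over the partially wrapped Fukaya categories of $\Sym^n(\Sigma)$. By work of Auroux \cite{Au}, these are the categories that bordered Heegaard Floer theory \cite{LOT} attaches to surfaces. We work in the ungraded setting over a field of characteristic $2$, as in \cite{MR}.

Every stop gives an action on $\CF(\Sigma)$ of Khovanov's monoidal category $\CU$ \cite{Kh}. This category is generated by an object $E$ with $E^2\simeq 0$, and its modules are the $2$-representations of $\mathfrak{gl}(1|1)^+$. Building on work of Douglas and Manolescu \cite{DM}, Manion and Rouquier defined a tensor product of $2$-representations, which we denote by $\ot$. Their main theorem \cite[Theorem 1.3.1]{MR} gives an equivalence of $2$-representations
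\begin{equation}\label{eq:MR}
\CF(\Sigma_1\natural\Sigma_2)\simeq\CF(\Sigma_1)\ot\CF(\Sigma_2),
\end{equation}
where $\Sigma_1\natural\Sigma_2$ is obtained by attaching $\Sigma_1$ and $\Sigma_2$ to an open pair of pants.

The strongest result in this direction known to us is due to Shende and Zhou \cite{SZ}. They prove that every gluing along intervals is a tensor product over copies of $\CU$, so that $\CF$ is an open field theory. Such a theory has no value on a circle or on a point. Whether there is an extension to dimension $0$ is asked in \cite[\S 1.6]{MR}.

\subsection{The point}

Let $\GC=\CU\mmod$, with the product $\ot$. It is an object of a Morita bicategory whose objects are monoidal $2$-categories and whose $1$-arrows are bimodules (\S\ref{se:extension}).

\begin{thm}\label{th:point}
There is a fully extended oriented two-dimensional topological field theory $\CZ$, with values in this Morita bicategory, with the following properties.
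\begin{enumerate}
\item $\CZ(\mathrm{pt})=\GC$, and $\CZ(S^1)$ is the Drinfeld center of $\GC$.
\item Let $\Sigma$ be a compact oriented surface with $r$ boundary circles and no closed component. Put one stop on each circle. Then the forgetful functor $\CZ(S^1)^{\otimes r}\to\GC^{\otimes r}$ sends $\CZ(\Sigma)$ to $\CF(\Sigma)$ with its $r$ commuting actions of $\CU$.
\end{enumerate}
\end{thm}

\subsection{The circle}

Passing from the interval to the circle produces the second odd generator.

\begin{thm}\label{th:circle}
There is a monoidal category $\CD$ with a monoidal functor $\CU\to\CD$ such that $\CZ(S^1)$ is the $2$-category of $\CD$-modules and the forgetful functor to $\GC$ is restriction. It has the following properties.
\begin{enumerate}
\item As a $(\CU,\CU)$-bimodule, $\CD$ is the value of $\CF$ on the annulus with one stop on each boundary circle.
\item In $\CD$, the object $E$ has a right dual $F$, and $E^2\simeq F^2\simeq 0$. There are an invertible object $\theta$ and exact triangles
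$$\theta\to 1\to EF,\qquad FE\to\theta\to 1.$$
\item The monomials in $E$ and $F$ are compact, have left and right duals, and generate $\CD$.
\end{enumerate}
\end{thm}

Part (2) lifts the relations $e^2=f^2=ef+fe=0$ of $\mathfrak{psl}(1|1)$. We will see that left and right $\CD$-modules can be identified. The category $\CD$ then plays for circles the role that $\CU$ plays for intervals.

\begin{thm}\label{th:gluing}
Let $C_1\neq C_2$ be boundary circles of $\Sigma$ carrying one stop each. The two actions of $\CU$ at these stops extend to a $(\CD,\CD)$-bimodule structure on $\CF(\Sigma)$. Let $\overline\Sigma$ be the surface obtained by gluing $C_1$ to $C_2$, and assume it has no closed component. There is an equivalence
$$\CF(\overline\Sigma)\simeq\CD\otimes_{\CD\otimes\CD^\rev}\CF(\Sigma)$$
compatible with the actions at the remaining stops. When $\Sigma=\Sigma_1\sqcup\Sigma_2$ with $C_i\subset\Sigma_i$, it reads
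$$\CF(\Sigma_1\cup_{S^1}\Sigma_2)\simeq\CF(\Sigma_1)\otimes_\CD\CF(\Sigma_2).$$
\end{thm}

When $\overline\Sigma$ is closed, the same formula computes $\CZ(\overline\Sigma)$, so the result does not depend on where the surface is cut. We also show that, when the two stops involved are alone on their boundary circles, (\ref{eq:MR}) is an equivalence of $\CD$-modules for a braided tensor product (Corollary \ref{co:braided}).

\subsection{Dimension three and further remarks}

Heegaard Floer theory attaches chain complexes to closed $3$-manifolds. Its value on a point should therefore be dualizable one level further than Theorem \ref{th:point} requires. This is the case.

\begin{thm}\label{th:three}
The monoidal $2$-category $\GC$ is $3$-dualizable in the Morita $3$-category.
\end{thm}

Granting the cobordism hypothesis in dimension $3$ \cite{Lu2}, we obtain a fully extended framed theory sending closed $3$-manifolds to differential modules. The four theorems above do not depend on that hypothesis.

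These results fall short of the four-dimensional theory envisaged in \cite{MR}. We do not identify the $3$-manifold invariants with a version of Heegaard Floer homology, nor the categories of closed surfaces with Fukaya categories, and we prove nothing in dimension $4$. Our statements are derived equivalences, as in \cite{SZ}, and not isomorphisms of strand algebras.

\smallskip
Barkan, Steinebrunner and Zhang \cite{BSZ} extend any open field theory to those open-closed bordisms whose components all meet the incoming or the free boundary. They point out that a full extension is impossible in general, since the value on the circle need not be dualizable. The additional input here is that the vector $2$-representation is self-dual for $\ot$ (Proposition \ref{pr:dual}).

The passage from rigidity to $2$-dualizability follows the method used one categorical level lower by Ben-Zvi and Nadler \cite{BN} and by Brochier, Jordan and Snyder \cite{BJS}; see also \cite{MW} for open-closed theories. That circles should carry $\mathfrak{psl}(1|1)$ was found by Manion at the decategorified level \cite{Ma1,Ma2}. Other categorifications with both generators appear in \cite{Ti,EPV}. In \S\ref{se:generators} we use a rotation to prolong a finite chain of adjoints, a mechanism familiar from the study of spherical functors and the $S$-construction \cite{DKSS,Hei}.

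\subsection{Structure of the article}

Section \ref{se:prelim} fixes the setting and states the results on Fukaya categories that we use. In \S\ref{se:tensor} we study the second and third tensor powers of the vector $2$-representation. Theorem \ref{th:point} is proved in \S\ref{se:TFT}, Theorems \ref{th:circle} and \ref{th:gluing} in \S\ref{se:circle}, and Theorem \ref{th:three} in \S\ref{se:three}.

\section{Linear structures and surfaces}\label{se:prelim}

\subsection{Linear structures}

\subsubsection{Categories}
All categorical notions are understood in the $\infty$-categorical sense of \cite{Lu1}. Let $k$ be a field of characteristic $2$. We denote by $\Vect$ the derived category of differential $k$-modules, that is, of dg modules over $k[v^{\pm1}]$ with $\deg v=1$. Its objects are direct sums of copies of $k$, and the shift is isomorphic to the identity.

Let $\Pres$ be the symmetric monoidal category of presentable $\Vect$-linear categories and colimit-preserving linear functors. Given modules $X$ and $Y$ over an algebra $\CB$ in $\Pres$, the $\CB$-linear functors form an object $\Hom(X,Y)$ of $\Pres$. Generation always means generation under colimits.

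\subsubsection{$2$-categories}
Let $\BX$ be the category of $\Pres$-modules in large categories with small colimits. It is closed symmetric monoidal and cocomplete, with unit $\Pres$ \cite[\S 4.8.1]{Lu1}. Linear natural transformations make it into a $2$-category. Relative tensor products are $2$-functors, hence preserve adjunctions. We write $h\BX$ for the ordinary category obtained by identifying equivalent morphisms.

An algebra $\CB$ in $\Pres$ gives an object $\CB\mmod$ of $\BX$. We have $\CB\mmod\otimes\CB'\mmod\simeq(\CB\otimes\CB')\mmod$, and morphisms $\CB\mmod\to\CB'\mmod$ are the same as $(\CB',\CB)$-bimodules \cite[Theorems 4.8.4.1 and 4.8.4.6]{Lu1}. We use $\boxtimes$ for external products of objects.

\subsubsection{Adjoints}
Let $R$ be an algebra in $\Pres$ or in $\BX$. An $R$-module $Y$ is \emph{dualizable over $R$} if the map $\Hom_R(Y,R)\otimes_R-\to\Hom_R(Y,-)$ is an equivalence. A morphism $\CB\mmod\to\CB'\mmod$ has a right adjoint in $\BX$ as soon as the image of $\CB$ is dualizable over $\CB'$.

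\begin{lemma}\label{le:adjoints}
Let $f:X\to Y$ be a morphism of $R$-modules whose underlying functor has a colimit-preserving right adjoint $g$.
\begin{enumerate}
\item Consider the objects $r\in R$ such that $r\,g(y)\to g(ry)$ is invertible for all $y$. They form a class stable under colimits and multiplication, containing the objects with left and right duals. If this class is all of $R$, then $g$ is right adjoint to $f$ as a morphism of $R$-modules. We then say that $g$ is $R$-linear.
\item Assume $X=R$, and $g$ is $R$-linear and conservative. Then $Y$ is the category of modules in $R$ over the endomorphism algebra $gf(1)$ of $f(1)$, and $Y$ is dualizable over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stability statements are clear. If $r$ has duals, its action is right adjoint to the action of one of them, say $r'$. The map in (1) is then obtained from the equivalence $f(r'-)\simeq r'f(-)$ by passing to right adjoints. For the last assertion of (1), see \cite[\S 7.3.2]{Lu1}. Part (2) is \cite[Proposition 4.8.5.8 and Remark 4.8.4.8]{Lu1}.
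\end{proof}

\subsection{Fukaya categories}

\subsubsection{Surfaces}
We thicken stops to closed arcs and call the rest of the boundary \emph{free}. Let $\SO$ be the topological category of compact oriented surfaces with stops and without closed components. Its morphisms are the oriented embeddings that send free boundary to free boundary, and each stop onto a stop or onto a properly embedded arc. It is symmetric monoidal under disjoint union.

We denote by $H$, $I$ and $T$ the discs with one, two and three stops. The strip $I$ is an algebra in $\SO$ under juxtaposition, and it acts on a surface through a collar of any stop. The half-turn identifies $I$ with $I^\rev$, and we use it to identify left and right modules.

\begin{thm}[Shende--Zhou {\cite[Theorems 1.5 and 1.8]{SZ}}]\label{th:SZ}
There is a symmetric monoidal functor $\CF=\bigoplus_{n\ge0}\CF_n:\SO\to\Pres$, where $\CF_n(\Sigma)$ is the category of modules over the Fukaya category of the $n$-th symmetric power of $\Sigma$. If $\Sigma=\Sigma'\cup\Sigma''$ and $\Sigma'\cap\Sigma''$ is a union of $r$ strips, collars of stops in both, then the natural map
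$$\CF(\Sigma')\otimes_{\CF(I)^{\otimes r}}\CF(\Sigma'')\to\CF(\Sigma)$$
is an equivalence.
\end{thm}

We use this theorem with coefficients in $\Vect$, for which no grading or orientation data are needed. The categories $\CF(\Sigma)$ are compactly generated, and embeddings preserve compact objects. The integer $n$, called the \emph{weight}, is preserved by embeddings and is additive under disjoint unions.

\subsubsection{Discs}\label{se:discs}
We have $\CF_0(\Sigma)=\Vect$, with generator $\varnothing$. We need the following known computations; see \cite[\S 1, in particular Theorem 1.12]{SZ}, and also \cite{Au,DJL}.

\begin{itemize}
\item $\CF(H)=\Vect$.
\item $\CU:=\CF(I)=\Vect\cdot 1\oplus\Vect\cdot E$, with $E$ of weight $1$. In particular $E^2=0$. This is the derived form of Khovanov's category.
\item Label the stops of $T$ cyclically by $1,2,0$. Let $E_i$ be the action of $E$ at the stop $i$, and put $L_i=E_i\varnothing$. The category $\CF_1(T)$ is generated by the $L_i$, and $\End(L_i)=k$. For one of the two cyclic orders, which we fix, there is an exact triangle $L_1\to L_2\to L_0$ and
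$$\Hom(L_2,L_1)=\Hom(L_0,L_2)=\Hom(L_1,L_0)=0.$$
The category $\CF_2(T)$ is generated by $N=E_1E_2\varnothing$, and $\End(N)=k$. We have $\CF_n(T)=0$ for $n\ge 3$.
\end{itemize}

No other facts from symplectic geometry will be used.

\section{Tensor products}\label{se:tensor}

\subsection{Monoidal structure and trace}

\subsubsection{Construction}
We put $\GC=\CU\mmod$ and $\one=\CF(H)\in\GC$. We define morphisms $\mu:\GC\otimes\GC\to\GC$ and $t:\GC\to\Pres$ of $\BX$ by
$$\mu(X\boxtimes Y)=X\ot Y=\CF(T)\otimes_{\CU\otimes\CU}(X\otimes Y),\qquad t(X)=\CF(H)\otimes_\CU X.$$
Here $X$ and $Y$ are attached at the stops $1$ and $2$, and $\CU$ acts at the stop $0$. By \cite[Theorem 1.12 and the discussion before it]{SZ}, $\ot$ is the derived form of the tensor product of \cite{MR}.

The next statement is implicit in \cite{SZ}. We include a proof because we need it with all its coherences.

\begin{prop}\label{pr:algebra}
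The product $\mu$ and the unit $\one$ extend to an algebra structure on $\GC$ in $\BX$. The morphism $t$ factors through $\GC\otimes_{\GC^e}\GC$, where $\GC^e=\GC\otimes\GC^\rev$.
\end{prop}

\begin{proof}
We first build these structures on surfaces. Consider pairs $(\Sigma,s)$, where $s$ is a stop of $\Sigma$. An operation $((\Sigma_1,s_1),\ldots,(\Sigma_n,s_n))\to(\Sigma,s)$ is a morphism $\coprod\Sigma_i\to\Sigma$ of $\SO$ with the following property: after pushing the image off the stops of $\Sigma$, some component of its complement is a polygon whose non-free sides are $s_1,\ldots,s_n,s$, in this cyclic order.

This property is invariant under isotopy and stable under composition. So we have selected unions of components of mapping spaces of $\SO$ that form an operad over the associative operad. Attaching the $\Sigma_i$ to a disc with $n+1$ stops gives a universal operation, because by Smale's theorem an operation extends over that disc in a contractible space of ways. Composites of universal operations are universal. We obtain a monoidal category $(\SO_1,\natural)$. Allowing further inputs from $\SO$, with no condition imposed on them, makes it into an algebra in $\SO$-modules.

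For $n\ge1$, consider likewise the morphisms $\coprod\Sigma_i\to\Sigma$ for which $s_1,\ldots,s_n$ alone are the non-free sides of a complementary polygon. This condition involves only the cyclic order of the inputs. The universal such morphism attaches the $\Sigma_i$ to a disc with $n$ stops. This gives an $\SO$-linear augmentation from the cyclic bar construction of $\SO_1$ to $\SO$.

\smallskip
Let $G\in\SO_1$ be the strip with one stop distinguished. Since collars form a contractible space, $\Sigma\mapsto G\sqcup\Sigma$ is left adjoint to the forgetful functor $\SO_1\to\SO$, and both functors are $\SO$-linear. The endomorphism algebra of $G$ is $I$, acting on $(\Sigma,s)$ through a collar of $s$.

We now pass to presheaves and extend scalars along $\CF$:
$$\GP=\mathrm{PSh}(\SO_1)\otimes_{\mathrm{PSh}(\SO)}\Pres.$$
This is an algebra in $\BX$, with an augmentation of its cyclic bar construction. The adjunction above gives a morphism $L:\GP\to\GC$ sending $(\Sigma,s)$ to $\CF(\Sigma)$. It has a left adjoint $J=G\otimes_\CU-$ in $\BX$, and the unit $1\to LJ$ is invertible. The same holds for $L^{\otimes n}$ and $J^{\otimes n}$. Hence composition with $L^{\otimes n}$ is fully faithful, and its image consists of the morphisms out of $\GP^{\otimes n}$ that invert the counit.

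The map $L(JLX\,\natural\,JLY)\to L(X\natural Y)$ is an equivalence for all $X,Y\in\GP$. Indeed, both sides commute with colimits and with the action of $\Pres$ in each variable, so we can take $X$ and $Y$ to be surfaces. The map is then the gluing map
$$\CF(T)\otimes_{\CU\otimes\CU}(\CF(X)\otimes\CF(Y))\to\CF(X\natural Y)$$
of Theorem \ref{th:SZ}. Thus $L\circ\natural\simeq\mu\circ(L\otimes L)$. In the same way, the augmentation $\GP\to\Pres$ is $t\circ L$.

By induction, the composite of the $n$-fold product with $L$ factors through $L^{\otimes n}$. Such factorizations are unique up to a contractible choice. So the algebra structure and the augmentation descend to $\GC$.
\end{proof}

\subsubsection{Frobenius structure}\label{se:Frobenius}
Gluing $H$ to $T$ gives a strip, so $t(X\ot Y)\simeq X\otimes_\CU Y$. This pairing is perfect. By Proposition \ref{pr:algebra}, it gives an equivalence of $(\GC,\GC)$-bimodules
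\begin{equation}\label{eq:proper}
\GC\iso\GC^\vee=\Hom_\BX(\GC,\Pres).
\end{equation}

In particular, $\GC$ is a symmetric Frobenius algebra in $h\BX$. We write $\sum e_i\boxtimes e^i$ for its copairing. Formulas in this notation are shorthand for string diagrams in $h\BX$.

By Theorem \ref{th:SZ}, $\CF$ defines a symmetric monoidal functor from open cobordisms to $h\BX$, the stops being the incoming and outgoing intervals. Its product, unit and counit are $\mu$, $\one$ and $t$. It is therefore the open field theory of this Frobenius algebra.

\subsection{The vector $2$-representation}

\subsubsection{Six functors}
Let $V=\CU$ be the free module of rank one. We identify $\Hom(V,X)$ with $X$, and we write $E$ also for the endomorphism of $V$ given by $E\in V$. Note that $\GC$ is generated by the objects $\mathcal{E}\otimes V$ with $\mathcal{E}\in\Pres$.

Let $\eps:V\to\one$ correspond to $\varnothing$. It identifies $\one$ with the cofiber of $E:V\to V$, as one sees on underlying categories. Consequently,
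\begin{equation}\label{eq:kernel}
\Hom(\one,X)\simeq\{x\in X\mid Ex=0\}.
\end{equation}
So $E\in V$ defines a morphism $\iota:\one\to V$. We have $\iota\eps\simeq E$ and $\eps\iota=0$.

Put $P=V\ot V=\CF(T)$. Its endomorphisms $E\ot1$ and $1\ot E$ are $E_1$ and $E_2$. Let $c:V\to P$ correspond to $\varnothing$, and define
$$a=\iota\ot1,\quad b=1\ot\iota:V\to P,\qquad p=1\ot\eps,\quad q=\eps\ot1:P\to V.$$

\begin{lemma}\label{le:six}
There is a morphism $m:P\to V$ together with adjunctions in $\GC$
$$q\dashv c\dashv p,\qquad a\dashv m\dashv b.$$
We have
$$pc\simeq qc\simeq ma\simeq mb\simeq 1,\qquad mc=0,\qquad pa\simeq qb\simeq E,$$
and there are exact triangles $a\to b\to cE$ and $cp\to 1\to bm$.
\end{lemma}

\begin{proof}
The morphisms $p$ and $q$ are induced by capping a stop of $T$, which yields a strip. They send $\varnothing$ to a free generator, so $pc$ and $qc$ are invertible. Since $1$ is the only invertible object of $\CU$, we have $pc\simeq qc\simeq1$. From $\iota\eps\simeq E$ and $\eps\iota=0$ we get $pa\simeq qb\simeq E$ and $pb=qa=0$.

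We have $a\simeq aqc\simeq E_1c$, and similarly $b\simeq E_2c$. So $a$, $b$ and $cE$ correspond to $L_1$, $L_2$ and $L_0$, which gives the first triangle. Applying $E_0$ and $E_1$ to the triangle of \S\ref{se:discs}, we find
$$E_0L_2\simeq E_0L_1\simeq E_1L_0\simeq E_1L_2=N.$$
It follows that $c$, $a$ and $b$ are fully faithful, with images generated by $\{\varnothing,L_0\}$, $\{L_1,N\}$ and $\{L_2,N\}$ respectively.

By \S\ref{se:discs}, there are no non-zero maps from the image of $c$ to that of $b$, nor from the image of $a$ to that of $c$. Each of these two pairs generates $P$. We obtain two semiorthogonal decompositions of $P$ into $\CU$-submodules closed under colimits. Their projection functors are therefore morphisms of $\GC$. So $c$ has both adjoints in $\GC$, $a$ has a right adjoint, $b$ has a left adjoint, and there are exact triangles
\begin{equation}\label{eq:sod}
cc^R\to1\to bb^L,\qquad aa^R\to1\to cc^L.
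\end{equation}
Applying $p$ to the first and $q$ to the second gives $p\simeq c^R$ and $q\simeq c^L$.

Put $m=a^R$, so that $ma\simeq1$ and $mc=0$. The triangle $a\to b\to cE$ shows that $mb\simeq1$. Applying $m$ to the first triangle of (\ref{eq:sod}) now gives $m\simeq b^L$.
\end{proof}

\subsubsection{Duality}

\begin{prop}\label{pr:dual}
The morphisms $\alpha=c\iota:\one\to V\ot V$ and $\beta=\eps m:V\ot V\to\one$ exhibit $V$ as its own left and right dual.
\end{prop}

\begin{proof}
By Lemma \ref{le:six}, we have
$$\alpha\eps\simeq\cone(a\to b),\qquad \beta c=0,\qquad \beta a\simeq\beta b\simeq\eps.$$
Note also that $b\ot1\simeq1\ot\iota\ot1\simeq1\ot a$.

Since $(\eps\ot1)c\simeq1$, the morphism $\alpha\ot1$ is the cone of a map $(a\ot1)c\to(b\ot1)c$. We have
$$(1\ot\beta)(a\ot1)c\simeq\iota\beta c=0,\qquad (1\ot\beta)(b\ot1)c\simeq(1\ot\beta a)c\simeq pc\simeq1.$$
Hence $(1\ot\beta)(\alpha\ot1)\simeq1$.

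Similarly, $1\ot\alpha$ is the cone of a map $(1\ot a)c\to(1\ot b)c$, and
$$(\beta\ot1)(1\ot a)c\simeq(\beta b\ot1)c\simeq qc\simeq1,\qquad(\beta\ot1)(1\ot b)c\simeq\iota\beta c=0.$$
Hence $(\beta\ot1)(1\ot\alpha)\simeq1$.
\end{proof}

Together with Lemma \ref{le:adjoints}(1), this gives the following consequence.

\begin{cor}\label{co:linear}
Let $R$ be a tensor product of copies of $\GC$ and $\GC^\rev$. If a morphism of $R$-modules has a right adjoint in $\BX$, then that adjoint is $R$-linear.
\end{cor}

\subsection{The square}

Let $Q=P\ot V=\CF(T)\otimes_\CU\CF(T)$. This is the value of $\CF$ on a square with stops $1,2,3,0$, cut into two triangles by an arc $\gamma$ separating $\{1,2\}$ from $\{3,0\}$. The next result is needed only for Theorem \ref{th:three}.

\begin{prop}\label{pr:square}
The category $Q$ is dualizable over $\CU\otimes\CU$, acting at the opposite stops $0$ and $2$.
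\end{prop}

\begin{proof}
Let $x\in Q$ be the image of $1\oplus E\in\CU$ under the embedding of a strip along $\gamma$. Let $f:\CU\otimes\CU\to Q$ be the linear functor with $f(1)=x$. We check the hypotheses of Lemma \ref{le:adjoints}(2).

By \S\ref{se:discs}, the object $\varnothing$ generates $\CF(T)$ as a module over any two of its three stops. We use the stops $\gamma,0$ in one triangle and $\gamma,2$ in the other. It follows that the image of $f$ generates $Q$, so the right adjoint $f^R$ is conservative.

Consider first the action at $0$ alone. Then $f$ is the morphism $V\oplus V\to Q$ of $\GC$ given by the objects $x$ and $E_2x$. As morphisms $V\to Q$, these are
$$x=(c\ot1)(c\oplus a),\qquad E_2x=(b\ot1)(c\oplus a)\simeq(1\ot a)(c\oplus a).$$
Both have right adjoints in $\GC$, since $a$ and $c$ do. So $f^R$ preserves colimits and is linear for the action at $0$.

The half-turn of the square exchanges the stops $0$ and $2$ and preserves the strip along $\gamma$. It induces a weight-preserving self-equivalence of $\CU$, so it fixes $x$ up to isomorphism. Hence $f^R$ is also linear for the action at $2$. By Lemma \ref{le:adjoints}(1), it is $(\CU\otimes\CU)$-linear.
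\end{proof}

\section{The field theory}\label{se:TFT}

\subsection{Dual bimodules}

As a left module over itself, $\GC^e$ is $\GC\otimes\GC$ with its outer bimodule structure. As a right module, it is $\GC\otimes\GC$ with its inner structure. The product $\mu:\GC^e\to\GC$ is a morphism of left modules. Its composite $\bar\mu$ with the swap of the two factors is a morphism of right modules.

Put $\GC^!=\Hom_{\GC^e}(\GC,\GC^e)$. From (\ref{eq:proper}) we obtain an equivalence of bimodules
\begin{equation}\label{eq:smooth}
\GC^!\simeq\Hom_{\GC^e}(\GC,\GC\otimes\GC^\vee)\simeq\Hom_{\GC^e}(\GC,\End_\BX(\GC))\simeq\End_\GC(\GC)\simeq\GC.
\end{equation}
It sends $f$ to $(1\otimes t)f(\one)$. The object $\one$ corresponds to the Frobenius coproduct $\delta:x\mapsto\sum xe_i\boxtimes e^i$. More generally, $y$ corresponds to $x\mapsto\sum xe_iy\boxtimes e^i$.

\begin{prop}\label{pr:smooth}
The module $\GC$ is dualizable over $\GC^e$, and $\delta$ is right adjoint to $\mu$ as a morphism of bimodules.
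\end{prop}

\begin{proof}
The right adjoint of $\mu$ is $\mu^R(X)=\Hom(V\ot V,X)$. By Proposition \ref{pr:dual}, its underlying category is $\Hom(V,X\ot V)=X\ot V$. So $\mu^R$ preserves colimits and is $\Pres$-linear. It is $\GC^e$-linear by Corollary \ref{co:linear}. It is conservative because $\mu$ is essentially surjective. Lemma \ref{le:adjoints}(2) gives the first assertion.

By (\ref{eq:smooth}), it remains to show that $z=(1\otimes t)\mu^R(\one)$ is equivalent to $\one$. Apply duality to the first factor of $V\ot V$. This gives $\Hom(V\ot V,\one)\simeq\Hom(V,V)=V$ as modules over the second copy of $\CU$. So the underlying category of $z$ is $t(V)=\Vect$. A linear endofunctor of $\Vect$ with square zero vanishes, so $E$ acts by $0$ on $z$. By (\ref{eq:kernel}), the generator $k$ of $z$ defines an equivalence $\one\iso z$.
\end{proof}

We put $\GT=\GC\otimes_{\GC^e}\GC$, and we denote by $\tr=\bar\mu\otimes_{\GC^e}1:\GC\to\GT$ the canonical morphism. The proposition and (\ref{eq:smooth}) identify $\GT$ with the Drinfeld center:
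\begin{equation}\label{eq:center}
\GT\simeq\GC^!\otimes_{\GC^e}\GC\iso\End_{\GC^e}(\GC).
\end{equation}
Let $\omega:\GT\to\GC$ be the forgetful functor, given by evaluation at $\one$. It is conservative.

\begin{lemma}\label{le:omega}
The morphism $\omega$ is right adjoint to $\tr$ in $\BX$, and $\omega\tr(x)=\sum e_ixe^i$.
\end{lemma}

\begin{proof}
Let $h:\GC\simeq\GC^!\to\GC^e$ be evaluation at $\one$. It is a morphism of right $\GC^e$-modules with $h(\one)=\sum e_i\boxtimes e^i$, and $\omega=h\otimes_{\GC^e}1$. This gives the formula for $\omega\tr$.

The composite of $h$ with the swap is a morphism for the outer structure. Its image under (\ref{eq:smooth}) is $\sum t(e_i)e^i=\one$, so it is equivalent to $\delta$. By Proposition \ref{pr:smooth}, $h$ is right adjoint to $\bar\mu$ as a morphism of right modules. We conclude by applying $-\otimes_{\GC^e}\GC$.
\end{proof}

\subsection{Extension to the point}\label{se:extension}

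Consider the symmetric monoidal bicategory of algebras in $\BX$, bimodules, and equivalence classes of bimodule morphisms \cite{Ha}. The dual of $\GC$ is $\GC^\rev$. The evaluation and coevaluation are $\GC$, viewed as a right and as a left $\GC^e$-module.

By (\ref{eq:proper}) and Proposition \ref{pr:smooth}, $\GC$ is dualizable both in $\BX$ and over $\GC^e$. So the evaluation has both adjoints, and $\GC$ is fully dualizable in this bicategory \cite[Proposition 4.2.3]{Lu2}. Its Serre automorphism is the bimodule $\GC^\vee$. The inverse is $\GC^!$, through the canonical equivalence
$$\GC^!\otimes_\GC\GC^\vee\simeq\Hom_{\GC^e}(\GC,\GC\otimes\GC^\vee)\simeq\GC.$$
Thus (\ref{eq:proper}) trivializes the Serre automorphism, and (\ref{eq:smooth}) is the induced trivialization of its inverse.

These trivializations make evaluation and coevaluation adjoint on both sides. The units and counits are
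\begin{equation}\label{eq:four}
\begin{aligned}
\sigma&:\GC^e\to\End_\BX(\GC)\simeq\GC\otimes\GC, &\qquad t&:\GT\to\Pres,\\
\eta&:\Pres\to\End_{\GC^e}(\GC)\simeq\GT, & \sigma'&:\GC\otimes\GC\simeq\GC\otimes\GC^!\to\GC^e.
\end{aligned}
\end{equation}
Here $\sigma$ is the action, $t$ comes from Proposition \ref{pr:algebra}, $\eta$ picks out the identity, and $\sigma'$ is evaluation. As morphisms of $h\BX$, both $\sigma$ and $\sigma'$ are given by
\begin{equation}\label{eq:saddle}
x\boxtimes y\mapsto\sum xe_iy\boxtimes e^i.
\end{equation}

In a symmetric monoidal bicategory, a fully dualizable object with a trivialization of its Serre automorphism determines a fully extended oriented two-dimensional field theory \cite{SP,HV,Hes}; see \cite[\S 1]{CS} for this formulation. We define $\CZ$ to be the theory obtained from $\GC$ and (\ref{eq:proper}).

It sends the circle to $\GT$, the two discs to $\eta$ and $t$, and the saddles to $\sigma$ and $\sigma'$. So $\GT$ is a commutative Frobenius algebra in $h\BX$. Its product is induced by $\sigma'$, and corresponds under (\ref{eq:center}) to composition. Its counit is $t$. This proves Theorem \ref{th:point}(1).

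\subsection{Comparison with Fukaya categories}

We use the classification of open-closed field theories of Lauda and Pfeiffer \cite{LP}. Such a theory, with values in a symmetric monoidal category, amounts to a symmetric Frobenius algebra $(A,t_A)$, a commutative Frobenius algebra $(C,t_C)$ and morphisms $\omega:C\to A$ and $\tr:A\to C$ such that
\begin{enumerate}
\item[(i)] $\omega$ is a morphism of algebras and $\omega(z)x=x\,\omega(z)$;
\item[(ii)] $t_C(z\tr(x))=t_A(\omega(z)x)$;
\item[(iii)] $\omega\tr(x)=\sum e_ixe^i$.
\end{enumerate}
The morphism $\omega$ is the value on the annulus bounded by an incoming circle and by a circle containing one outgoing interval.

\begin{prop}\label{pr:openclosed}
There is an open-closed field theory $\widetilde\CZ$ with values in $h\BX$ whose open part is $\CF$ and whose closed part is that of $\CZ$.
\end{prop}

\begin{proof}
We take $A=\GC$ and $C=\GT$. Property (i) holds because a bimodule endomorphism $z$ of $\GC$ satisfies $z(x)=\omega(z)x=x\,\omega(z)$. The equivalence (\ref{eq:center}) is linear for the action of $\End_{\GC^e}(\GC)$ on the second factor. Hence $z\tr(x)=\tr(\omega(z)x)$, which gives (ii). Property (iii) is part of Lemma \ref{le:omega}. The open part is $\CF$ by \S\ref{se:Frobenius}.
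\end{proof}

\begin{proof}[Proof of Theorem \ref{th:point}(2)]
View $\Sigma$ as a cobordism from $\emptyset$ to $r$ circles. Composing it with $r$ copies of the annulus defining $\omega$ gives an open cobordism, namely $\Sigma$ with one stop on each boundary circle. Applying $\widetilde\CZ$, we obtain $\omega^{\otimes r}\CZ(\Sigma)\simeq\CF(\Sigma)$.
\end{proof}

\section{The circle}\label{se:circle}

\subsection{Modules and gluing}\label{se:modules}

Put $W=\tr(V)$. By Lemma \ref{le:omega}, the morphism $\Pres\to\GT$ given by $W$ has a conservative right adjoint in $\BX$, which sends $X$ to the category underlying $\omega(X)$. Lemma \ref{le:adjoints}(2) identifies $\GT$ with right modules over
$$\CD=\End(W).$$
Under this identification, $\omega$ is restriction along $\tr:\CU\simeq\End(V)\to\CD$. As a $(\CU,\CU)$-bimodule, $\CD$ is the bimodule of $\omega\tr$. By Proposition \ref{pr:openclosed}, this is the value of $\CF$ on the annulus with one stop on each boundary circle. We have proved Theorem \ref{th:circle} apart from (2) and (3).

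The pairing $\langle X,Y\rangle=t(XY)$ on $\GT$ is perfect. So $Y\mapsto\langle W,Y\rangle$ is an equivalence from $\GT$ to left $\CD$-modules. By (ii), the underlying category of $\langle W,Y\rangle$ is $t(V\ot\omega Y)\simeq\omega Y$. This identifies right and left $\CD$-modules without changing underlying categories. With this identification,
\begin{equation}\label{eq:pairing}
\langle X,Y\rangle\simeq X\otimes_\CD Y,
\end{equation}
since both sides are morphisms of $\BX$ in the variable $X$ and they correspond to the same left $\CD$-module.

\begin{proof}[Proof of Theorem \ref{th:gluing}]
Let $r$ be the number of stops outside $C_1\cup C_2$. Let $\Sigma'$ be $\Sigma$, viewed as an open-closed cobordism from $\emptyset$ to the two circles $C_1$, $C_2$ and $r$ intervals. The object $\widetilde\CZ(\Sigma')$ of $\GT\otimes\GT\otimes\GC^{\otimes r}$ is a $(\CD,\CD)$-bimodule with $r$ further commuting actions of $\CU$. As in the proof of Theorem \ref{th:point}(2), its image under $\omega\otimes\omega\otimes1$ is $\CF(\Sigma)$.

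The surface $\overline\Sigma$ is the composite of $\Sigma'$ with the cylinder from two circles to $\emptyset$. By (\ref{eq:pairing}), $\widetilde\CZ$ sends this cylinder to $\CD\otimes_{\CD\otimes\CD^\rev}-$. So
$$\widetilde\CZ(\overline\Sigma)\simeq\CD\otimes_{\CD\otimes\CD^\rev}\CF(\Sigma)$$
in $\GC^{\otimes r}$. If $\overline\Sigma$ has no closed component, it is an open cobordism and the left side is $\CF(\overline\Sigma)$.
\end{proof}

\begin{cor}\label{co:braided}
The product $\ot$ lifts to a braided tensor product of $\CD$-modules. If the stops used to form $\Sigma_1\natural\Sigma_2$ are alone on their boundary circles, then $\CF(\Sigma_1\natural\Sigma_2)\simeq\CF(\Sigma_1)\ot\CF(\Sigma_2)$ as $\CD$-modules.
\end{cor}

\begin{proof}
The Drinfeld center is braided and $\omega$ is monoidal. Under the assumption, $\Sigma_1\natural\Sigma_2$ is diffeomorphic to the surface obtained by gluing the two circles to a closed pair of pants. We apply $\widetilde\CZ$ to this decomposition.
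\end{proof}

\subsection{Generators}\label{se:generators}

We now prove parts (2) and (3) of Theorem \ref{th:circle}. The images under $\tr$ of $a$, $b$, $c$, $m$, $p$, $q$ and $E$ are denoted by the same letters. They still satisfy Lemma \ref{le:six}.

\subsubsection{Rotation}
Let $\tr'=1\otimes_{\GC^e}\mu:\GC\to\GT$. Functoriality of the relative tensor product in its two variables gives an equivalence
\begin{equation}\label{eq:rotation}
\tr\circ\,\mu\simeq\tr'\circ\,\bar\mu,\qquad\text{that is,}\qquad \rho_{X,Y}:\tr(X\ot Y)\iso\tr'(Y\ot X).
\end{equation}
We identify $\tr'$ with $\tr$ by means of $\rho_{X,\one}$. We put $\rho=\rho_{V,V}$ and $\theta=\rho_{\one,V}$. The latter is an invertible object of $\CD$. Naturality with respect to $\iota$ and $\eps$ gives
\begin{equation}\label{eq:rho}
\rho a\simeq b\theta,\qquad\rho b\simeq a,\qquad p\rho\simeq\theta q,\qquad q\rho\simeq p.
\end{equation}

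\begin{lemma}\label{le:both}
In $\GT$, each of $a$, $b$, $c$, $m$, $p$ and $q$ has a left and a right adjoint.
\end{lemma}

\begin{proof}
For $c$ and $m$, this is Lemma \ref{le:six}. That lemma also gives right adjoints for $a$ and $q$, and left adjoints for $b$ and $p$. The missing adjoints come from $a\simeq\rho b$ and $p\simeq q\rho$, since $\rho$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:circle}(2)]
The right adjoint of $b\simeq\rho^{-1}a$ is $m\rho$. So the right adjoint of $E\simeq qb$ is
$$F=m\rho c.$$
We have $F^2=0$, as it is adjoint to $E^2=0$.

Compose the triangle $cp\to1\to bm$ with $q$ on the left and with $\rho c$ on the right. By Lemma \ref{le:six} and (\ref{eq:rho}), the three terms become
$$qc\,p\rho c\simeq\theta,\qquad q\rho c\simeq1,\qquad qb\,m\rho c\simeq EF.$$
Composing instead with $m\rho$ on the left and with $a$ on the right, they become
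\[m\rho c\,pa\simeq FE,\qquad m\rho a\simeq\theta,\qquad m\rho b\,ma\simeq1.\qedhere\]
\end{proof}

\subsubsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{th:circle}(3)]
The adjunction $\bar\mu\dashv\bar\mu^R$ holds in right $\GC^e$-modules. So it is compatible with tensoring by the morphism $\mu$ of left modules, and the mate $\mu\bar\mu^R\to\omega\tr'$ of (\ref{eq:rotation}) is an equivalence. Evaluating at $V$, we obtain
\begin{equation}\label{eq:tube}
\Hom(V,P)\otimes_{\CU\otimes\CU}\Hom(P,V)\iso\CD.
\end{equation}
By the definition of a mate, this sends $f\otimes g$ to $g\rho f$.

By Proposition \ref{pr:smooth}, the module $\Hom(P,V)\simeq\delta(V)$ is the value of $\CF$ on a triangle. So the functor $\Hom(V,P)\otimes\Hom(P,V)\to\CD$ is equivalent to the one induced by an embedding of two triangles in an annulus. It preserves compact objects, and its image generates $\CD$.

The category $\Hom(V,P)=P$ is generated by the compact objects $c$, $cE$, $b$ and $bE$. Every $g\in\Hom(P,V)$ lies in an exact triangle $(gc)p\to g\to(gb)m$ with $gc,gb\in\End(V)$. So $\Hom(P,V)$ is generated by $p$, $Ep$, $m$ and $Em$. These are compact, because the functors $-\circ p$ and $-\circ m$ are left adjoint to the colimit-preserving functors $-\circ c$ and $-\circ a$.

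We have
$$p\rho c\simeq\theta,\qquad p\rho b\simeq E,\qquad m\rho c=F,\qquad m\rho b\simeq1.$$
By (\ref{eq:tube}), the objects $E^ixE^j$ with $x\in\{\theta,E,F,1\}$ are compact generators of $\CD$. In particular, the unit is compact. Since $\theta\simeq\cone(1\to EF)$, the monomials in $E$ and $F$ generate $\CD$. They have both duals by Lemma \ref{le:both}, and so they are compact.
\end{proof}

\section{Dimension three}\label{se:three}

The Morita $3$-category refines the bicategory of \S\ref{se:extension}: its $2$-arrows are bimodule morphisms and its $3$-arrows are natural transformations \cite{JS}. An object is \emph{$3$-dualizable} if it belongs to a symmetric monoidal subcategory in which all objects have duals and all $1$-arrows and $2$-arrows have left and right adjoints \cite[\S 2.3]{Lu2}.

\subsection{Discs and saddles}

\begin{prop}\label{pr:four}
The four $2$-arrows $t$, $\eta$, $\sigma$ and $\sigma'$ of (\ref{eq:four}) have right adjoints.
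\end{prop}

\begin{proof}
The morphism $t:\GT\to\Pres$ sends the free module $W$ to $t(V)=\Vect$, which is dualizable over $\Vect$. So $t$ has a right adjoint in $\BX$.

\smallskip
The morphism $\eta$ picks out the unit of $\GT$. This is a $\CD$-module with underlying category $\one=\Vect$. The action is a monoidal functor $\chi:\CD\to\Vect$, which we view as a morphism of $\CD$-modules. By Theorem \ref{th:circle}(3), $\CD$ has compact generators with both duals. Their images under $\chi$ are dualizable in $\Vect$, hence compact. So $\chi^R$ preserves colimits. It is $\CD$-linear by Lemma \ref{le:adjoints}(1), and it is conservative since $\chi(1)=k$. By Lemma \ref{le:adjoints}(2), $\Vect$ is dualizable over $\CD$. So $\eta$ has a right adjoint in $\BX$.

\smallskip
By (\ref{eq:saddle}) and \S\ref{se:Frobenius}, the morphism of $\BX$ underlying $\sigma$ or $\sigma'$ is the value of $\CF$ on a square whose stops are alternately incoming and outgoing. It sends $V\boxtimes V$ to $Q$, with $\CU\otimes\CU$ acting at two opposite stops. By Proposition \ref{pr:square}, it has a right adjoint in $\BX$. By Corollary \ref{co:linear}, this adjoint is a morphism of $(\GC^e,\GC^e)$-bimodules.
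\end{proof}

\subsection{Proof of Theorem \ref{th:three}}

Let $u$ and $w$ be the unit and counit of an adjunction $f\dashv g$ between $1$-arrows, and assume they have right adjoints. Taking right adjoints in the two triangle identities shows that $w^R$ and $u^R$ are the unit and counit of an adjunction $g\dashv f$ (cf.\ \cite[Remark 3.4.22]{Lu2}).

By Proposition \ref{pr:four}, this applies to both adjunctions in (\ref{eq:four}). They relate the same two $1$-arrows, in opposite directions. By uniqueness of adjoints, the $2$-arrows $t^R$, $\sigma^R$, $\eta^R$ and $(\sigma')^R$ agree respectively with $\eta$, $\sigma'$, $t$ and $\sigma$, up to composition with invertible $2$-arrows.

Consider the class of $2$-arrows obtained from those of (\ref{eq:four}) by composition with invertible ones. Every member has a right adjoint in the class, and is the right adjoint of a member. Now take the symmetric monoidal subcategory generated by $\GC$, $\GC^\rev$, the evaluation and coevaluation, this class and the invertible arrows, and containing all $3$-arrows between its $2$-arrows. Its objects have duals, and its $1$-arrows and $2$-arrows have both adjoints. So $\GC$ is $3$-dualizable.\qed

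\end{document}
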